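\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}

\begin{document}
\title[The optimal condition for existence of transition fronts]
{The optimal condition for existence of transition fronts for bistable and ignition reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bounds $f_0(u)\le f(x,u)\le f_1(u)$ force a one-dimensional reaction-diffusion equation with a mixed bistable-ignition reaction $f$ to have a transition front. Our condition compares two speeds associated with periodic obstacles, and it replaces a sufficient condition of Zlato\v s. When it holds, even with equality, every such $f$ has a unique front, which attracts solutions with exponentially decaying initial data. When it fails, some periodic $f$ has no front. For ignition reactions the condition reduces to a comparison of ODE speeds, so that only homogeneous media need to be tested. We show that no such reduction is possible for bistable reactions. We also give a necessary and sufficient condition for an individual reaction, with arbitrary dependence on $x$, to have a front.
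\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solutions $0\le u\le 1$ of
\begin{equation}\label{1.1}
u_t=u_{xx}+f(x,u)
\end{equation}
on $\R$. No periodicity or other structure in $x$ is assumed. The reaction is only required to lie between two homogeneous ones, as in the following hypothesis from \cite{Z}.

\medskip
{\it Hypothesis (H): The functions $f_0\le f_1$ on $[0,1]$ vanish at $0$ and $1$. There are $0<\tht_1\le\tht_0<1$ such that $f_j\le0$ on $(0,\tht_j)$ and $f_j>0$ on $(\tht_j,1)$. With $F_j(u):=\int_0^uf_j(s)ds$, we have $F_0(1)>0$. The reaction $f$ satisfies
\[
f_0(u)\le f(x,u)\le f_1(u)\qquad\text{on }\R\times[0,1],
\]
and for some $\tht\in(0,\frac12)$ it is non-increasing in $u$ on $[0,\tht]$ and on $[1-\tht,1]$. All of $f,f_0,f_1$ are Lipschitz, with some constant $K\ge1$.}
\medskip

We regard the pair $(f_0,f_1)$ as fixed, and call any such $f$ (with any $K,\tht$) a {\it BI reaction}. We denote by $c_0>0$ the speed of the traveling front for $f_0$.

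A (right-moving) {\it transition front} \cite{BH} is an entire solution $0\le w\le1$ of \eqref{1.1} such that
\begin{equation}\label{1.2}
\lim_{x\to-\infty}w(t,x_t+x)=1\qquad\text{and}\qquad\lim_{x\to\infty}w(t,x_t+x)=0
\end{equation}
uniformly in $t$, where $x_t:=\max\{x\,|\,w(t,x)=\frac12\}$. We call $w$ {\it attracting} if the following holds. Whenever a solution $u$ converges to $1$ locally uniformly as $t\to\infty$, and $u(0,x)\le Ce^{-\nu x}$ for some $C,\nu>0$, there is $\tau$ such that
\[
\lim_{t\to\infty}\ \sup_{x\ge0}|u(t,x)-w(t+\tau,x)|=0.
\]
Left-moving fronts are defined by reflection. Attraction to both fronts implies the convergence of front-like and spark-like solutions in the sense of \cite[Definition 1.3]{Z}.

For homogeneous reactions, Fife and McLeod \cite{FM} found what can prevent a front from existing. The transition may split at an intermediate equilibrium, with the lower part moving at least as fast as the upper one. Such {\it terraces} were studied in periodic media in \cite{DGM,GM}, and \cite{GM} shows that two stacked pulsating fronts can be replaced by a single one when the upper is faster. Other existence results for periodic bistable reactions, mainly with small or large periods, appear in \cite{DHZ,DHL,DLX}.

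In non-periodic media, transition fronts for ignition reactions were constructed in \cite{MRS,NR,Z1} and shown to be unique and stable in \cite{MNRR,Z1}. The critical waves of \cite{Nadin} exist much more generally, but need not satisfy \eqref{1.2}. For general BI reactions, the best result known to us is that of Zlato\v s \cite[Theorem 1.2]{Z}. It gives existence, uniqueness, and convergence when
\begin{equation}\label{1.3}
f_1(u)<\tfrac14c_0^2u\quad\text{on }(0,\tht_1'],\qquad\text{where $\tht_1'\in[\tht_0,1)$ and $F_0(\tht_1')=F_0(\tht_1)$},
\end{equation}
and also for all pure ignition reactions. It further exhibits a periodic bistable reaction with no transition front. Some condition on $(f_0,f_1)$ is therefore needed, and our aim is to find the exact one.

That condition involves two speeds attached to an obstacle $P$. One is the fastest that $f_1$ can propagate below $P$, and the other is the slowest that $f_0$ can propagate above $P$. Sub- and super-solutions will be bounded and understood in the weak sense. They will be continuous, except that at a discrete set of times sub-solutions may jump down and super-solutions may jump up. All reactions are extended by $0$ to $u\notin[0,1]$.

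\begin{definition}\label{D.1.1}
Let $P:\R\to(0,1)$ be continuous.

(i) Let $c_-(P)$ be the supremum of $0$ and all $c>0$ for which $u_t=u_{xx}+f_1(u)$ has a sub-solution $z$ on some quadrant $[0,\infty)\times[x_0,\infty)$ with
\[
z(0,\cdot)\le0,\qquad\sup(z-P)<0,\qquad\liminf_{t\to\infty}\ \sup_{x\ge ct}z(t,x)>\tht_1.
\]

(ii) Let $c_+(P)$ be the infimum of all $c>0$ for which $u_t=u_{xx}+f_0(u)$ has a super-solution $Z$ on some quadrant $[0,\infty)\times[x_0,\infty)$ with
\[
Z(\cdot,x_0)\ge1,\qquad Z\ge P,\qquad\limsup_{t\to\infty}\ \inf_{x\le ct}Z(t,x)<1.
\]

(iii) We call $P$ a {\it plateau} if it is $C^2$, periodic (possibly constant), and $P''+f_0(P)\le0$.
\end{definition}

Both speeds are non-decreasing in $P$. The condition on $(f_0,f_1)$ is
\begin{equation}\label{C}
c_-(P)\le c_+(P)\qquad\text{for every plateau }P.\tag{C}
\end{equation}

\begin{theorem}\label{T.1.2}
Let $f_0,f_1$ be as in (H).

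(i) If \eqref{C} holds, then for every BI reaction $f$, \eqref{1.1} has a right-moving transition front $w$. It is unique up to translation in $t$, satisfies $w_t>0$, and is attracting. The same is true for left-moving fronts.

(ii) If \eqref{C} fails, then there is an $x$-periodic Lipschitz $f$ with $f_0\le f\le f_1$ for which \eqref{1.1} has no right-moving transition front. This $f$ equals $f_1$ near $u=0$ and $f_0$ near $u=1$. It is homogeneous if \eqref{C} fails for a constant plateau.
\end{theorem}

{\it Remarks.} 1. Suppose that $f_1$ is non-increasing near $0$ and $f_0$ near $1$, as is customary. Then $f$ in (ii) is a BI reaction, so \eqref{C} is {\it necessary and sufficient} for all BI reactions to have fronts. In particular, all of them have fronts as soon as the periodic ones do.
\smallskip

2. No uniform gap between the two speeds is required, and equality is allowed.
\smallskip

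Our second result makes \eqref{C} explicit. For a constant $a$, the speeds $c_\pm(a)$ are found by solving an ODE (see Lemma \ref{L.6.1}). Let
\[
\tht_*:=\max\{u\in[0,1]\,|\,F_1(u)\le0\}\in[\tht_1,1).
\]
If $\tht_*<\tht_0$, define $\tht^*\in[\tht_0,1)$ by $F_0(\tht^*)=F_0(\tht_*)$. Then $\tht^*\le\tht_1'$.

\begin{theorem}\label{T.1.3}
(i) Condition \eqref{C} holds if $\int_0^{\tht_0}f_1(u)du\le0$. Otherwise $\tht_*<\tht_0$, and \eqref{C} holds if $c_-(\tht^*)\le c_+(\tht_*)$. The last inequality is true whenever
\begin{equation}\label{1.4}
f_1(u)\le\tfrac14c_0^2u\ \text{ on }(0,\tht^*]\qquad\text{or}\qquad\int_0^{\tht^*}f_1(u)du\le\tfrac12c_0^2\tht_1^2.
\end{equation}

(ii) If $f_0=0$ on $[0,\tht_0]$ (the ignition case), then \eqref{C} holds if and only if $c_-(a)\le c_+(a)$ for all constants $a\in(\tht_1,\tht_0]$. If $f_0$ is also non-increasing near $1$, then all BI reactions have transition fronts if and only if all homogeneous ones do.

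(iii) There are $f_0,f_1$ as in (H), non-increasing near $0$ and $1$, such that $f_1(u)<\frac14c_0^2u$ on $(0,\tht_0]$ and $c_-(a)<c_+(a)$ for all constant plateaus $a$, but \eqref{C} fails.
\end{theorem}

{\it Remarks.} 1. By (i), \eqref{1.3} implies \eqref{C}. The converse is far from true. For the cubics $f_j(u)=u(1-u)(u-\tht_j)$, the first condition in (i) holds whenever $\frac5{16}\le\tht_1\le\tht_0<\frac12$, while \eqref{1.3} forces $\tht_0-\tht_1<(\frac12-\tht_0)^2$.
\smallskip

2. For time-dependent reactions $f(t,u)$, which we do not treat, it suffices to assume \eqref{1.3} on $(0,\tht_0]$ only \cite[Theorem 1.4]{Z}. By (iii), the corresponding statement for \eqref{1.1} is false.
\smallskip

Finally, we extend the Fife--McLeod criterion to an arbitrary BI reaction $f$. Let $\calH$ be the closure of $\{f(\cdot+y,\cdot)\,|\,y\in\R\}$ under locally uniform convergence, and fix $\beta\in(1-\tht,1)$ with $F_0(\beta)>0$. Call $(g,P)$ an {\it intermediate state} if $g\in\calH$ and $0<P<1$ solves $P''+g(x,P)=0$ on $\R$. Let $u^\pm$ solve \eqref{1.1} with reaction $g$ and
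\[
u^-(0,\cdot)=P\chi_{(-\infty,0]},\qquad u^+(0,\cdot)=P+(1-P)\chi_{(-\infty,0]},
\]
and put $X^-(t):=\sup\{x\,|\,u^-(t,x)\ge\tht_1\}\ge-\infty$ and $X^+(t):=\inf\{x\,|\,u^+(t,x)\le\beta\}$.

\begin{theorem}\label{T.1.4}
Let $f$ be a BI reaction.

(i) If \eqref{1.1} has a right-moving transition front $w$, then $w$ is unique up to translation in $t$, satisfies $w_t>0$, and is attracting. Moreover, $\liminf_{t\to\infty}\frac1t(X^+(t)-X^-(t))>0$ for every intermediate state.

(ii) If it has none, then $\limsup_{t\to\infty}\frac1t(X^+(t)-X^-(t))\le0$ for some intermediate state.
\end{theorem}

We prove Theorem \ref{T.1.4} first. Its uniqueness and convergence claims use known techniques, namely the barriers of \cite{FM} in the form given in \cite{Z1,Z}, and the sliding method as in \cite{BH}. The main new steps are in Sections \ref{S3} and \ref{S4}. From a reaction without a front we extract a stationary ergodic medium which carries two ordered entire solutions, the lower one being no slower than the upper one. We then accelerate the lower one and close the medium up into a periodic one.

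\section{Proof of Theorem \ref{T.1.4}(i)}\label{S2}

\noindent{\bf Preliminaries}
\medskip

From now on all fronts are right-moving. By parabolic regularity, any sequence of translates of entire solutions has a subsequence converging in $C^{1,2}_{\rm loc}$ to a solution with some reaction $g\in\calH$. Each such $g$ is again a BI reaction.

We use two classical facts. The first is the spreading theorem \cite{AW,FM}. For each $b>\tht_0$ there is $l$ such that any super-solution $0\le u\le1$ of $u_t=u_{xx}+f_0(u)$ with $u(0,\cdot)\ge b\chi_{[-l,l]}$ satisfies
\begin{equation}\label{2.1}
\lim_{t\to\infty}\ \inf_{|x|\le ct}u(t,x)=1\qquad\text{for all }c\in(0,c_0).
\end{equation}
The second is the parabolic Harnack inequality. Apply it along a chain of cylinders to the time differences of an entire solution $u$ with $u_t\ge0$. This gives, for each $\Lambda$, a constant $H=H(K,\Lambda)$ with
\begin{equation}\label{2.2}
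u_t(t,x)\ge e^{-H(t-s)}u_t(s,y)\qquad\text{if $t-s\ge1$ and $|x-y|\le\Lambda(t-s)$}.
\end{equation}
So either $u_t>0$ or $u$ is stationary. Integration in time also yields
\begin{equation}\label{2.3}
u_t(t,x)\le C\big(u(t+2,x)-u(t,x)\big).
\end{equation}

\begin{lemma}\label{L.2.1}
Let $b\in[0,\tht_0]$, and let $b\le q\le1$ satisfy $q''+f_0(q)\le0$ on $\R$ and $q\not\equiv1$. Then $F_0(q)\le F_0(b)$. In particular, $\sup q<\beta$.
\end{lemma}

\begin{proof}
Otherwise there is $y$ with $q(y)\in(\tht_0,1)$ and $F_0(q(y))>F_0(b)$. As $q''(y)<0$, we can assume $q'(y)<0$ after a reflection and a small change of $y$. The function $\frac12(q')^2+F_0(q)$ is non-decreasing while $q'<0$, and $F_0\le F_0(q(y))$ on $[b,q(y)]$. Hence $q'\le q'(y)$ on $[y,\infty)$, contradicting $q\ge b$.
\end{proof}

\medskip
\noindent{\bf Uniqueness of the front and convergence to it}
\medskip

Let $w$ be a transition front. Constants in this section may depend on $w$.

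\begin{lemma}\label{L.2.2}
(i) For $t\ge s$ and $x\in\R$ we have
\begin{equation}\label{2.4}
\tfrac12c_0(t-s)-C\le x_t-x_s\le C(t-s+1),\qquad w(t,x)\le Ce^{-c_0(x-x_t)/4}.
\end{equation}

(ii) Let $u$ be a front whose position stays within a bounded distance of $x_t$. Then there are $s^*$ and $t_n\to-\infty$ such that $u\le w(\cdot+s,\cdot)$ for all $s\ge s^*$, and the translates of $u-w(\cdot+s^*,\cdot)$ by $(t_n,x_{t_n})$ converge to $0$ locally uniformly.

(iii) For each $R$ we have $\inf\{w_t(t,x)\,|\,|x-x_t|\le R\}>0$.
\end{lemma}

\begin{proof}
(i) The lower bound on $x_t-x_s$ follows from \eqref{1.2} and \eqref{2.1}. The upper bound follows by comparison with the super-solution $\min\{\tht_1,\frac14\}+e^{-(x-x_s-C)+(1+K)(t-s)}$.

Now fix $t$ and let $y(s):=x_t+R+\frac14c_0(s-t)$ for $s\le t$. Then $y(s)-x_s\ge R-C+\frac14c_0(t-s)$. So for a large $R$ we have $w\le\tht_1$ on $\{x\ge y(s)\}$, and $w$ is a sub-solution of the heat equation there. Also $\sup_{x\ge y(s)}w(s,x)\to0$ as $s\to-\infty$. Since $e^{-c_0(x-y(s))/4}$ solves the heat equation, it dominates $w$ on this region.

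(ii) Suppose that for some $s$, at each point with $t\le0$ and $u(t,x)>w(t+s,x)$, these two values lie both in $[0,\tht]$ or both in $[1-\tht,1]$. Then $d:=(u-w(\cdot+s,\cdot))_+$ is a sub-solution of the heat equation for $t\le0$. By \eqref{1.2}, $d(t,\cdot)\le\eps+C_\eps(t-t')^{-1/2}$ for all $t'<t\le0$ and $\eps>0$. Hence $d=0$ for $t\le0$, and then for all $t$.

By \eqref{2.4} this applies to all large $s$, while $u\le w(\cdot+s,\cdot)$ fails for very negative $s$. Let $s^*$ be the smallest number such that $u\le w(\cdot+s,\cdot)$ for all $s\ge s^*$. For a large $R$, the infimum of $w(\cdot+s^*,\cdot)-u$ over $\{t\le0,\ |x-x_t|\le R\}$ is $0$, because otherwise the previous paragraph would apply to all $s$ near $s^*$. Translate along a minimizing sequence. By the strong maximum principle, the limits of $u$ and $w(\cdot+s^*,\cdot)$ coincide on $\R^2$. A diagonal argument then lets us take $t_n\to-\infty$.

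(iii) Limits of translates of $w$ by $(t_n,x_{t_n})$ are fronts, so by (i) they are not periodic in time. Hence (ii) with $u=w$ gives $s^*=0$, that is, $w_t\ge0$. If the infimum in (iii) were $0$, one such limit would be stationary.
\end{proof}

Fix $\nu\in(0,\frac18c_0]$, and let $\lambda:=\frac14\nu c_0$ and $\psi_s(t,x):=\min\{1,e^{-\nu(x-x_s)+\nu^2t}\}$.

\begin{lemma}\label{L.2.3}
There is $C_0\ge2/\tht$ such that for all $s\in\R$ and $0<\eta\le\eta_0:=1/C_0$,
\[
w^\pm(t,x):=w\big(s+t\pm C_0\eta(1-e^{-\lambda t}),x\big)\pm\eta\psi_s(t,x)
\]
are a super-solution and a sub-solution of \eqref{1.1} for $t\ge0$.
\end{lemma}

\begin{proof}
The function $\psi_s$ is a super-solution of the heat equation. If $|x-x_{s+t}|\ge R$ with $R$ large, the first term of $w^\pm$ is within $\frac\tht2$ of $0$ or $1$, and monotonicity of $f$ gives the claim. If $|x-x_{s+t}|\le R$, then $\psi_s\le Ce^{-\lambda t}$ by \eqref{2.4}. So by Lemma \ref{L.2.2}(iii), the term $C_0\eta\lambda e^{-\lambda t}w_t$ exceeds the error $K\eta\psi_s$ when $C_0$ is large.
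\end{proof}

For $\eta=\eta_0$ and a large $R$, we have $w^+(0,\cdot)\ge1$ on $(-\infty,x_s-R]$, as well as
\begin{equation}\label{2.5}
w^+(0,\cdot)\ge\eta_0\psi_s(0,\cdot),\qquad w^-(0,\cdot)\le(1-\eta_0e^{-\nu R})\chi_{(-\infty,x_s+R]}.
\end{equation}

Let $u$ be another front, with position $y_t$. Given $t'\le0$, pick $s$ with $|x_s-y_{t'}|\le C$. By \eqref{2.5} and \eqref{2.4} for $u$, the function $u(t',\cdot)$ lies between the barriers $w^\pm(0,\cdot)$ with parameters $s\pm C'$, where $C'$ does not depend on $t'$. Since $\eta_0<\frac14$, we get $|y_{t'+t}-x_{s+t}|\le C$ for all $t\ge0$. Taking $t=-t'$ shows that $s-t'$ is bounded, so $y_t-x_t$ is bounded on $\R$. Lemma \ref{L.2.2}(i,ii) and \eqref{1.2} now give
\[
|u(t_n,\cdot)-w(t_n+s^*,\cdot)|\le o(1)\psi_{t_n+s^*}(0,\cdot),
\]
and Lemma \ref{L.2.3} yields $u=w(\cdot+s^*,\cdot)$. This proves uniqueness.

Next let $u\to1$ locally uniformly and $u(0,x)\le Ce^{-\nu x}$, where we can assume $\nu\le\frac18c_0$. By \eqref{2.5}, $u$ lies below some $w^+$. From some time on, it also lies above some $w^-$ on the half-line $x\ge0$. Thus
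\begin{equation}\label{2.6}
w(t-C,x)-Ce^{-\nu x+\nu^2t}\le u(t,x)\le w(t+C,x)+Ce^{-\nu x+\nu^2t}
\end{equation}
for $x\ge0$ and large $t$. So along some $t_n\to\infty$, the translates of $u$ and $w$ by $(t_n,x_{t_n})$ converge to two fronts for the same $g\in\calH$. By uniqueness, these differ by a time shift $\tau$. It follows that
\[
|u(t_n,\cdot)-w(t_n+\tau,\cdot)|\le o(1)\psi_{t_n+\tau}(0,\cdot)\qquad\text{on }[0,\infty).
\]
Here we used \eqref{2.1} for $x\le2\nu t_n$, and \eqref{2.6}, \eqref{2.4}, \eqref{1.2} for the other $x$ far from $x_{t_n}$. Since $u(t,0)$ and $w(t,0)$ converge to $1$, we can apply Lemma \ref{L.2.3} on $x\ge0$ with arbitrarily small $\eta$. Hence $w$ is attracting.

\medskip
\noindent{\bf The speed inequality}
\medskip

Let $(g,P)$ be an intermediate state. By \eqref{2.4}, some limit of translates of $w$ is a front for $g$, so we can assume $g=f$. The solution with initial datum $\chi_{(-\infty,0]}$ is attracted to $w$ and lies below $u^+$. Therefore $X^+(t)\ge x_t-C$ for large $t$.

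We claim that there are small $\eta,\delta>0$ and $T\ge1$ such that for any $s$ and any solution $u\le\beta$, with $s':=s+T-\delta$,
\begin{equation}\label{2.7}
u(0,\cdot)\le w(s,\cdot)+\eta\psi_s(0,\cdot)\quad\Longrightarrow\quad u(T,\cdot)\le w(s',\cdot)+\eta\psi_{s'}(0,\cdot).
\end{equation}
Indeed, $d:=w(s+\cdot,\cdot)-u$ satisfies $d_t\ge d_{xx}-K|d|$. Also $d(0,\cdot)\ge\frac{1-\beta}2$ on a unit interval $J$ at a fixed distance from $x_s$. Hence
\[
d(1,\cdot)\ge h-\eta e^K\psi_s(1,\cdot),\qquad h:=\tfrac{1-\beta}2e^{-K}e^{\partial_{xx}}\chi_J>0.
\]
By \eqref{2.3} and \eqref{2.4}, $w_t(s+t,x)/\psi_s(0,x)\to0$ as $|x-x_s|\to\infty$, uniformly in $s$ and $t\in[0,1]$. So for a small $\delta$ and $s'':=s+1-2\delta$,
\[
w(s+1,\cdot)-w(s'',\cdot)\le h+\tfrac12\delta\eta_0\psi_{s''}(0,\cdot).
\]
For any small enough $\eta$ we then get $u(1,\cdot)\le w(s'',\cdot)+\delta\eta_0\psi_{s''}(0,\cdot)$. Lemma \ref{L.2.3} gives $u(T,\cdot)\le w(s',\cdot)+\psi_{s''}(T-1,\cdot)$. Where $w(s',\cdot)\le\beta$, the last term is at most $Ce^{-\lambda T}\psi_{s'}(0,\cdot)$, and elsewhere $u\le\beta\le w(s',\cdot)$. So \eqref{2.7} holds for large $T$.

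By Lemma \ref{L.2.1} we have $u^-\le P<\beta$, and $u^-(0,\cdot)\le w(s,\cdot)$ for large $s$. Iterating \eqref{2.7} with $\eta<\min\{\eta_0,\tht_1\}$, and using Lemma \ref{L.2.3} at intermediate times, we obtain $X^-(t)\le x_{(1-\delta/T)t}+C$. Now \eqref{2.4} finishes the proof.

\section{Proof of Theorem \ref{T.1.4}(ii)}\label{S3}

In this section and the next, we assume that \eqref{1.1} has no transition front.

\medskip
\noindent{\bf Two arrival times}
\medskip

Since $F_0<F_0(\beta)$ on $[0,\beta)$, the solution of $\phi''+f_0(\phi)=0$ which starts at height $\beta$ with zero slope descends to $0$ over a finite distance $\ell$. Place this arc on $[-\ell,0]$, and extend it by $\beta$ on the left and by $0$ on the right. The resulting $\phi$ is a sub-solution. So the solution $u_n$ of \eqref{1.1} with $u_n(0,x)=\phi(x+n)$ increases in $t$, and it converges to $1$ locally uniformly by Lemma \ref{L.2.1}.

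For each $\eps>0$ there is $T_\eps$ such that for all $n,t,x$,
\begin{equation}\label{3.1}
u_n(t,x)\ge\beta\quad\Longrightarrow\quad u_n(t+T_\eps,\cdot)\ge1-\eps\ \text{ on }[x-1,x+1].
\end{equation}
Otherwise some limit of translates would increase to a steady state $q\not\equiv1$ with $q(0)\ge\beta$, contradicting Lemma \ref{L.2.1}.

Let $T_*:=T_{1-\beta}$ and $\mu:=(T_*+1)^{-1}$. For integers $j\ge-n$ define
\begin{align*}
A_n(j)&:=\max\{t\ge0\,|\,u_n(t,x)\le e^{-\mu(x-j)}\text{ for all }x\},\\
B_n(j)&:=\min\{t\ge0\,|\,u_n(t,j)=\beta\}.
\end{align*}
The idea of tracking the leading edge by an exponential comes from \cite{Z1,Z}. From \eqref{3.1} and the super-solution $e^{-\mu(x-j)+(\mu^2+K)t}$ we get $B_n(-n)\le(\ell+1)T_*$ and
\begin{equation}\label{3.2}
|B_n(j+1)-B_n(j)|\le T_*,\qquad A_n(j+1)-A_n(j)\ge\tau_*:=\mu(\mu^2+K)^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{3.3}
A_n(j+1)-A_n(j)\ge\mu^{-1}\qquad\text{or}\qquad u_n(A_n(j)+\mu^{-1},j)\ge\tht_1.
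\end{equation}
Indeed, if the second inequality fails, then $u_n\le\tht_1$ on $[0,A_n(j)+\mu^{-1}]\times[j,\infty)$ by the maximum principle. So $u_n$ is a sub-solution of the heat equation there, and comparison with $e^{-\mu(x-j)+\mu^2(t-A_n(j))}$ gives the first inequality.

The numbers $D_n(j):=B_n(j)-A_n(j)$ are not bounded above. To see this, suppose that $D_n(j)\le C$ for all $n,j$, and let $t\in[A_n(j),A_n(j+1)]$. Then $u_n(t,x)\le e^{-\mu(x-j-1)}$. Also $B_n(i)\le t+C-\tau_*(j-i)$ for $-n\le i\le j$, so \eqref{3.1} gives $u_n(t,\cdot)\ge1-\eps$ on $[-n,j-C_\eps]$. Since $A_n(0)\ge n\tau_*$ and $|j|\le1+|t-A_n(0)|/\tau_*$, any limit of $u_n(\cdot+A_n(0),\cdot)$ would be a transition front.

\medskip
\noindent{\bf A stationary ergodic limit}
\medskip

Let $\Omega$ be the Polish space of all $\omega=(g,v,W,A,B)$, where $g\in\calH$, $v,W\in C(\R^2;[0,1])$, and $A,B:\Z\to\R$ vanish at $0$. It carries the topology of locally uniform convergence. Define a homeomorphism of $\Omega$ by
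\begin{multline*}
S\omega:=\big(g(\cdot+1,\cdot),\ v(\cdot+A(1),\cdot+1),\ W(\cdot+B(1),\cdot+1),\\
A(\cdot+1)-A(1),\ B(\cdot+1)-B(1)\big).
\end{multline*}

\begin{lemma}\label{L.3.1}
There are an ergodic $S$-invariant probability measure $\bbP$ on $\Omega$ and numbers $c\ge\bar c>0$ such that the following hold almost surely.

(i) $v$ and $W$ are entire solutions with reaction $g$, and $v_t,W_t>0$. The steady states $p:=v(\infty,\cdot)$ and $P:=W(-\infty,\cdot)$ satisfy $\tht_1<p\le P$ and $\sup P<\beta$, while $W(\infty,\cdot)\equiv1$.

(ii) $v(A(i),x)\le e^{-\mu(x-i)}$ and $W(B(i),i)=\beta$ for all $i,x$. Also $A(i)/i\to1/c$ and $B(i)/i\to1/\bar c$ as $|i|\to\infty$.

(iii) The set of $i\ge0$ with $v(A(i)+\mu^{-1},i)\ge\tht_1$ has a positive density.

(iv) $\liminf_{|t|\to\infty}|t|^{-1}\log v_t(t,ct)\ge0$.
\end{lemma}

\begin{proof}
For each large $k$, pick $n=n_k$ with $\sup_jD_n(j)>k^2$, and let $j_k$ be the first index with $D_n(j_k)\ge k^2$. The increments of $D_n$ are at most $T_*$. Hence $j_k+n\ge(k^2-C)/T_*$, and $D_n\ge k^2-kT_*$ on $[j_k-k,j_k]$. Since $D_n(j_k-k)\le D_n(j_k)$, we also have
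\begin{equation}\label{3.4}
A_n(j_k)-A_n(j_k-k)\le B_n(j_k)-B_n(j_k-k)\le kT_*.
\end{equation}
Extend $u_n$ by its initial value to $t<0$, and $A_n,B_n$ by their values at $-n$ to $j<-n$. Let
\begin{multline*}
\omega_{k,j}:=\big(f(\cdot+j,\cdot),\ u_n(\cdot+A_n(j),\cdot+j),\ u_n(\cdot+B_n(j),\cdot+j),\\
A_n(\cdot+j)-A_n(j),\ B_n(\cdot+j)-B_n(j)\big),
\end{multline*}
so that $S\omega_{k,j}=\omega_{k,j+1}$. Let $\bbP_k$ be the average of the point masses at $\omega_{k,j}$ over $j_k-k\le j<j_k$.

All components except $A$ range over compact sets. The increments of $A$ are non-negative, and \eqref{3.4} gives $\bbP_k(A(i+1)-A(i)>\Lambda)\le T_*/\Lambda+|i|/k$. So the $\bbP_k$ are tight, and any limit point is $S$-invariant. Because $A(1)\ge0$ and $|B(1)|\le T_*$, \eqref{3.4} shows that it satisfies $\bbE A(1)\le\bbE B(1)$. We let $\bbP$ be an ergodic component for which this still holds, and put $c:=1/\bbE A(1)$ and $\bar c:=1/\bbE B(1)$.

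Almost every $\omega$ is a limit of points $\omega_{k,j}$ along which $j+n$, $A_n(j)$, and $D_n(j)$ tend to $\infty$. Therefore $v,W$ are entire solutions, non-decreasing in $t$, with $v(t,\cdot)\le W(s,\cdot)$ for all $t,s$. This and Birkhoff's theorem also give (ii). Since $\bbE A(1)\le T_*<\mu^{-1}$, the limit of \eqref{3.3} shows that $v(\mu^{-1},0)\ge\tht_1$ with positive probability, and (iii) follows.

By (ii) we have $v(-\infty,\cdot)\equiv0$, while $v\not\equiv0$, so $v_t>0$. The claims about $W$ follow from $W(0,0)=\beta$ and Lemma \ref{L.2.1}. If $p(y)\le\tht_1$ for some $y$, then (ii) and the strong maximum principle give $v<\tht_1$ on $\R\times(y,\infty)$, contradicting (iii). This proves (i).

For a small $b>0$, the set of $i$ with $v_t(A(i),i)\ge b$ has a positive density on both half-lines. Given $\rho\in(0,1)$ and large $|t|$, it therefore contains some $i=c(t-\rho|t|)+o(|t|)$, and then $A(i)=t-\rho|t|+o(|t|)$. By \eqref{2.2} with $\Lambda=c+1$ we get $v_t(t,ct)\ge be^{-2H\rho|t|}$, which proves (iv).
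\end{proof}

\medskip
\noindent{\bf Barriers built from $v$ and $W$}
\medskip

The solution $v$ need not have a bounded width or a uniformly positive $v_t$ near its interface. Lemma \ref{L.3.1}(iv) will take the place of both. With $H=H(K,c+1)$, we now set
\[
\nu:=\min\{\tfrac\mu2,\tfrac c4\},\qquad\lambda:=\tfrac14\nu c,\qquad\kappa:=\min\{1,\tfrac c4,\tfrac\lambda{H+2}\}.
\]
For $M\ge1$, let $\Omega_M$ be the set of $\omega$ which satisfy (i)--(iv) and
\begin{equation}\label{3.5}
i\le(c+\tfrac\kappa2)A(i)+M\quad\text{for }i\ge0,\qquad v_t(t,ct)\ge M^{-1}e^{-\kappa|t|}\quad\text{for }t\in\R.
\end{equation}
Then $\bbP(\Omega_M)\to1$ as $M\to\infty$. Fix a smooth non-decreasing $\xi$ with $\xi=0$ on $(-\infty,-1]$ and $\xi=1$ on $[0,\infty)$.

\begin{lemma}\label{L.3.2}
For each $M$ and $t_1\ge0$ there is $\eta>0$, and for each $\delta\in(0,\frac13)$ there is then $R_\delta\ge0$, such that the following holds. For every $\omega\in\Omega_M$, the equation with reaction $g$ has a sub-solution $z\le v(\cdot+1,\cdot)$ on $[t_1,\infty)\times\R$ with
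\begin{align}
z(t_1,x)&=v(t_1+3\delta,x)-\delta\eta e^{-\nu x}&&\text{for }x\ge0,\label{3.6}\\
z(t,x)&\ge v(t+\delta,x)&&\text{for }x\le(c+\kappa)t,\label{3.7}\\
z(t,x)&\le0&&\text{for }x\ge3ct+R_\delta.\label{3.8}
\end{align}
\end{lemma}

\begin{proof}
Constants here do not depend on $\omega\in\Omega_M$, $\delta$, or $\eta$. By \eqref{3.5} and Lemma \ref{L.3.1}(ii),
\begin{equation}\label{3.9}
v(t,x)\le Ce^{-\mu(x-(c+\kappa)t)}\qquad\text{for }t\ge0.
\end{equation}
Let $\varphi(t,x):=e^{-\nu x+\nu^2(t-t_1)}\xi\big(x-(c-\kappa)(t-t_1)\big)$ and
\[
z(t,x):=v\big(t+2\delta+\delta e^{-\lambda(t-t_1)},x\big)-\delta\eta\varphi(t,x).
\]
Then \eqref{3.6} holds. Also \eqref{3.8} follows from \eqref{3.9}, because $\nu\le\frac\mu2$ and $2(c+\kappa)\le3c$.

Let $\Sigma:=\{t\ge t_1,\ |x-ct|\le\kappa t+R_0\}$ with $R_0$ large. To the left of $\Sigma$ we have $\varphi=0$. To the right of it, $\varphi$ solves the heat equation and $v(t+1,x)\le\tht$. So $z$ is a sub-solution outside $\Sigma$.

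On $\Sigma$ we have $K\varphi+|\varphi_t-\varphi_{xx}|\le Ce^{-2\lambda t}$, because $c-\kappa-\nu\ge\frac c2$. For $(t,x)\in\Sigma$ and $s\in[t,t+1]$, put $\tau:=|x-cs|+1\le\kappa t+C$. Then \eqref{2.2} and \eqref{3.5} give
\[
v_t(s,x)\ge e^{-H\tau}v_t\big(s-\tau,c(s-\tau)\big)\ge C^{-1}e^{-(H+2)\kappa t}\ge C^{-1}e^{-\lambda t}.
\]
Hence on $\Sigma$,
\[
z_t-z_{xx}-g(x,z)\le\delta(C\eta-C^{-1})e^{-2\lambda t},\qquad z(t,x)-v(t+\delta,x)\ge\delta(C^{-1}-C\eta)e^{-\lambda t}.
\]
For small $\eta$, these show that $z$ is a sub-solution and that \eqref{3.7} holds.
\end{proof}

\begin{lemma}\label{L.3.3}
For almost every $\omega$ and each $\rho>0$, the equation with reaction $g$ has a classical super-solution $Z_0\ge P$ on $\R^2$ which increases to a constant greater than $1$ as $t\to\infty$, and which equals $W((1+\rho)t,x)$ wherever the latter is at most $\beta$.
\end{lemma}

\begin{proof}
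Let $\beta':=\frac12(1+\beta)$. The infimum of $W_t$ over $\{\beta\le W\le\beta'\}$ is positive, since otherwise some limit of translates would be a steady state contradicting Lemma \ref{L.2.1}. Let $\Phi(u):=u+\eta\,\xi\big(\frac{u-\beta'}{\beta'-\beta}\big)$ and $Z_0(t,x):=\Phi(W((1+\rho)t,x))$. Then
\[
(Z_0)_t-(Z_0)_{xx}=\Phi'(W)\big(g(x,W)+\rho W_t\big)-\Phi''(W)W_x^2.
\]
Where $W\le\beta$, this is at least $g(x,Z_0)$. Where $W\ge\beta$, we have $g(x,W)\ge g(x,Z_0)\ge0$, so it is at least $g(x,Z_0)+\rho W_t-C\eta\chi_{[\beta,\beta']}(W)$. It remains to take $\eta>0$ small.
\end{proof}

To prove Theorem \ref{T.1.4}(ii), take a typical $\omega$ in some $\Omega_M$, and $z$ from Lemma \ref{L.3.2} with $t_1=0$ and $\delta=\frac14$. Define $u^\pm$ for $(g,P)$ with the jump at $R_\delta$ instead of $0$, which amounts to translating $(g,P)$. Then $u^-\ge z$ by \eqref{3.8}. So \eqref{3.7} and Lemma \ref{L.3.1}(ii,iii) give $\liminf_{t\to\infty}X^-(t)/t\ge c$.

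On the other hand, $u^+\le Z_0(\cdot+t_2,\cdot)$ for $x\ge R_\delta$ once $Z_0(t_2,R_\delta)\ge1$. So Lemma \ref{L.3.1}(ii) gives $\limsup_{t\to\infty}X^+(t)/t\le(1+\rho)\bar c$ for every $\rho>0$. Since $\bar c\le c$, the proof is complete.

\section{Proof of Theorem \ref{T.1.2}(i)}\label{S4}

By Theorem \ref{T.1.4}(i) and reflection in $x$, we only need to prove existence of a right-moving front. Assume that some BI reaction has none, so that Section \ref{S3} applies. We will contradict \eqref{C} by constructing plateaus $P_n$ with
\begin{equation}\label{4.1}
\limsup_{n\to\infty}c_+(P_n)\le\bar c\le c<\liminf_{n\to\infty}c_-(P_n).
\end{equation}
Lower bounds on $c_-$ will come from the following lemma.

\begin{lemma}\label{L.4.1}
Let $Q$ be a plateau, $\eps>0$, and let $U_0\in C_c^\infty(\R)$ satisfy $0\le U_0\le Q-\eps$. There is a $C^{1,2}$ function $0\le U\le1$ on $[0,\infty)\times\R$ with $U(0,\cdot)=U_0$ and
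\begin{equation}\label{4.2}
U_t\ge0,\qquad U_t\ge U_{xx}+f_1(U)\quad\text{wherever }U<Q-\eps.
\end{equation}
If $\inf_{m\ge1}U(t'+m\tau,y+mL)>\tht_1$ for some $t'\ge0$, $y\in\R$, and $\tau,L>0$, then $c_-(Q)\ge L/\tau$.
\end{lemma}

\begin{proof}
Solve $U_t=U_{xx}+f_1(U)-k(U-Q+\eps)_++|U_0''+f_1(U_0)|$, with $k$ so large that $Q-\frac\eps2$ is a super-solution. As $U_0$ is a sub-solution, \eqref{4.2} holds. To the right of the support of $U_0$, we can use $z:=U$ in Definition \ref{D.1.1}(i) for every speed less than $L/\tau$.
\end{proof}

By \eqref{4.2}, the comparison principle holds between $U$ and any sub-solution $z\le Q-\eps$ for $f_1$, because $U$ is a super-solution on $\{U<z\}$. Note also that \eqref{4.2} is preserved when $U$ is translated by a period of $Q$.

\medskip
\noindent{\bf Gaining time on $v$}
\medskip

We have $p''+f_1(p)\ge0$. Equality cannot hold on all of $\R$, since then $p>\tht_1$ would be strictly concave. By stationarity, there are $M$, $t_0\ge0$, $\gamma>0$, and $J=[y-r,y+r]\subset(0,1)$ such that
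\[
G:=\{\omega\in\Omega_M\,|\,p''+f_1(p)\ge6K\gamma\text{ and }v(t_0,\cdot)\ge p-\gamma r^2\text{ on }J,\text{ and }v(t_0,y)>\tht_1\}
\]
has positive probability. The next lemma uses the gap between $g$ and $f_1$ on $J$ to gain a fixed amount of time. This is what allows equality in \eqref{C}.

\begin{lemma}\label{L.4.2}
There are $\delta\in(0,\frac13)$, $R\ge1$, and an integer $N\ge2$ with the following property. Let $\omega\in G$ and $i\ge N$, and put
\[
T:=A(i)+t_0+3,\qquad I(\omega,i):=[0,3cT+R],\qquad\eps(\omega,i):=\min\Big\{\gamma,\min_{I(\omega,i)}\big(p-v(T+1,\cdot)\big)\Big\}.
\]
Let $U\ge0$ be $C^{1,2}$ on $[t_0,\infty)\times\R$, with $U_t\ge0$, and with $U_t\ge U_{xx}+f_1(U)$ wherever $x\in I(\omega,i)$ and $U<p-\eps(\omega,i)$. If
\begin{equation}\label{4.3}
U\ge v\qquad\text{on }[t_0,t_0+2]\times[0,R],
\end{equation}
then $A(i)\ge3$ and
\[
U(t-\delta,x)\ge v(t,x)\qquad\text{on }[A(i)+t_0,T]\times[i-1,i+R+1].
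\]
\end{lemma}

\begin{proof}
Write $\eps:=\eps(\omega,i)>0$ and $t_1:=t_0+2$, and take $\eta$ from Lemma \ref{L.3.2}. By \eqref{2.3} and \eqref{3.9}, there is $R_1\ge1$ such that for all $\omega\in G$ and $\delta\in(0,\frac13)$,
\begin{equation}\label{4.4}
v(t_1+3\delta,x)-\delta\eta e^{-\nu x}\le v(t_1,x)\qquad\text{for }x\ge R_1.
\end{equation}
We will choose $\delta$, then $R\ge R_1+1$, and then $N$, all independent of $\omega$, $i$, and $U$.

On $[t_0,t_0+1]\times J$ consider
\[
q(t,x):=p(x)-\eps-\gamma\big[(x-y)^2+r^2(t_0+1-t)\big].
\]
Since $|q-p|\le3\gamma$, we have $q_t-q_{xx}\le3\gamma+f_1(p)-6K\gamma\le f_1(q)$. On the parabolic boundary, $q\le p-\gamma r^2\le U$. Hence $U\ge q$, and
\begin{equation}\label{4.5}
U(t,y)\ge p(y)-\eps\ge v(T+1,y)\qquad\text{for all }t\ge t_0+1.
\end{equation}

By \eqref{2.2} and \eqref{3.5}, there is $b>0$ with $v_t\ge b$ on $[t_1,t_1+1]\times[0,R_1+1]$ for all $\omega\in G$. Let $d$ solve $d_t=d_{xx}-Kd$ on $[t_0+1,t_1]\times[y,R_1+1]$, with $d(t,y)=b(t-t_0-1)$ and $d=0$ on the rest of the parabolic boundary. Then $v+d$ is a sub-solution for $f_1$, and $v+d\le v(t_1+1,\cdot)\le p-\eps$. So \eqref{4.3} and \eqref{4.5} give $U\ge v+d$. The function $d$ does not depend on $\omega$, and $d(t_1,\cdot)>0$ on $[y,R_1]$. As $v_t$ is uniformly bounded, we can fix $\delta$ so that
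\begin{equation}\label{4.6}
U(t_1,\cdot)\ge v(t_1+3\delta,\cdot)\qquad\text{on }[y,R_1].
\end{equation}

Let $R:=\max\{R_1+1,3ct_1+R_\delta\}$. We compare $U$ with $z$ from Lemma \ref{L.3.2} on the rectangle $[t_1,T]\times[y,3cT+R]$, where $z\le v(T+1,\cdot)\le p-\eps$. On the lateral sides, $z\le U$ by \eqref{4.5} and \eqref{3.8}. At $t=t_1$, this holds on $[y,R_1]$ by \eqref{4.6}, on $[R_1,R]$ by \eqref{4.4} and \eqref{4.3}, and beyond $R$ by \eqref{3.8}. Thus $U\ge z$, and \eqref{3.7} yields
\[
U(t,x)\ge v(t+\delta,x)\qquad\text{for $t\in[t_1,T]$ and $y\le x\le(c+\kappa)t$}.
\]
By \eqref{3.5}, there is $N$ such that $i\ge N$ implies $A(i)\ge3$ and $i+R+1\le(c+\kappa)(A(i)-1)$. The claim follows.
\end{proof}

\medskip
\noindent{\bf The periodic plateaus}
\medskip

Let $\sigma$ be the $N$-th power of the first return map of $S$ to $G$. It is invertible and preserves the restriction of $\bbP$ to $G$. Write $\sigma^m\omega=S^{i_m}\omega$ for $m\in\Z$, with $i_0=0$. Then $i_{m+1}-i_m\ge N$, and almost surely $i_m/m\to N/\bbP(G)$ as $|m|\to\infty$. Let
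\[
\eps_m:=\eps(\sigma^m\omega,i_{m+1}-i_m),\qquad I_m:=i_m+I(\sigma^m\omega,i_{m+1}-i_m).
\]
By Lemma \ref{L.3.1}(ii), the length of $I_m$ is $o(|m|)$. So for each integer $l\ge1$ there is a least integer $N_l\ge0$ such that $I_m\subset(-\infty,-l)$ for all $m<-N_l$.

The map
\[
\Psi(\omega):=\big(v,W,p,P,(\eps_m,I_m)_{m\in\Z},(N_l)_{l\ge1}\big)
\]
is measurable with values in a separable metric space, where $p,P$ are taken in $C^2_{\rm loc}(\R)$. By the Poincar\'e recurrence theorem, for almost every $\omega\in G$ there are $m_n\to\infty$ with
\begin{equation}\label{4.7}
\Psi(\sigma^{m_n}\omega)\to\Psi(\omega).
\end{equation}
We have $P''+f_0(P)\le0$. By ergodicity, almost surely either equality holds on $\R$, or the inequality is strict somewhere in $(-\infty,0)$. Fix $\omega\in G$ with all these properties, and put $L_n:=i_{m_n}$. Then $P(\cdot+L_n)\to P$ in $C^2_{\rm loc}$.

\smallskip
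{\it Case 1: $P''+f_0(P)\equiv0$.} A bounded non-periodic solution of this ODE converges to an equilibrium as $x\to\infty$, so it cannot be recurrent. Hence $P$ is periodic or constant, and it has periods $L_n'$ with $L_n'-L_n\to0$. We let $P_n:=P$.

\smallskip
{\it Case 2: $P''+f_0(P)<0$ on some $[y_0-2r_0,y_0]$ with $y_0<0<r_0$.} We let $L_n':=L_n$, and let $P_n$ be the $L_n$-periodic function with
\[
P_n(x):=P(x)+\xi\Big(\frac{x-L_n-y_0}{r_0}\Big)\big(P(x-L_n)-P(x)\big)\qquad\text{for }x\in[y_0,y_0+L_n].
\]
It is $C^2$, equals $P$ on $[y_0,y_0+L_n-r_0]$, and converges to $P$ in $C^2_{\rm loc}$. The strict inequality on $[y_0-r_0,y_0]$ shows that $P_n$ is a plateau for large $n$.
\smallskip

In both cases, for large $n$,
\begin{equation}\label{4.8}
p-\eps_m<P_n\quad\text{on }I_m\qquad\text{for }0\le m<m_n.
\end{equation}
In Case 1 this follows from $p\le P$. In Case 2 fix $l\ge r_0-y_0$. If $0\le m<m_n-N_l$, then \eqref{4.7} gives $I_m\subset[0,L_n-l]$, where $P_n=P$. The remaining indices are $m=m_n-k$ with $1\le k\le N_l$. For these, \eqref{4.7} gives $I_m-L_n\to I_{-k}$ and $\eps_m\to\eps_{-k}>0$, while $(P_n-p)(\cdot+L_n)\to P-p\ge0$ locally uniformly. This proves \eqref{4.8}.

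\medskip
\noindent{\bf The speed below $P_n$}
\medskip

Fix a large $n$. By \eqref{4.8}, there is $\eps\in(0,\min P_n)$ with $p-\eps_m<P_n-\eps$ on $I_m$ for $0\le m<m_n$. Take $U$ from Lemma \ref{L.4.1}, with $Q=P_n$ and $U_0\ge v(t_0+2,\cdot)$ on $[0,R]$. Then \eqref{4.3} holds.

Apply Lemma \ref{L.4.2} successively for $m=0,\dots,m_n-1$, to $\sigma^m\omega$ and the function $U(\cdot+A(i_m)-m\delta,\cdot+i_m)$. Each application provides \eqref{4.3} for the next one. With $\tau_n:=A(L_n)-m_n\delta+3>0$, the last one gives
\[
U(t_0+\tau_n,L_n+x)\ge v(A(L_n)+t_0+3,L_n+x)\qquad\text{for }x\in[-1,R+1].
\]
By \eqref{4.7}, the right-hand side converges uniformly to $v(t_0+3,x)>v(t_0+2,x)$. So if $n$ is large, $U(\cdot+\tau_n,\cdot+L_n')$ satisfies \eqref{4.3}.

This argument used only \eqref{4.2} and \eqref{4.3}, so it can be repeated indefinitely. Since $v(t_0,y)>\tht_1$, Lemma \ref{L.4.1} gives $c_-(P_n)\ge L_n'/\tau_n$. Finally,
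\[
\lim_{n\to\infty}\frac{\tau_n}{L_n'}=\frac1c-\frac{\delta\,\bbP(G)}N<\frac1c,
\]
which proves the last inequality in \eqref{4.1}.

\medskip
\noindent{\bf The speed above $P_n$}
\medskip

Fix $\rho>0$. Take $Z_0$ from Lemma \ref{L.3.3} and $t_2$ with $Z_0(t_2,0)>1$. As $g\ge f_0$, $Z_0$ is a super-solution for $f_0$. In Case 1 we use $Z:=Z_0(\cdot+t_2,\cdot)$ in Definition \ref{D.1.1}(ii), and Lemma \ref{L.3.1}(ii) gives $c_+(P)\le(1+\rho)\bar c$.

In Case 2, let $J_n:=L_n+[y_0-2r_0,y_0-r_0]$, and for $x\ge0$ let
\[
Z_1(t,x):=P_n(x)+\Big[1-\xi\Big(\frac{x-L_n-y_0+r_0}{r_0}\Big)\Big]\big(Z_0(t,x)-P(x)\big).
\]
This equals $Z_0$ to the left of $J_n$ and $P_n$ to the right of it, so it is a super-solution for $f_0$ there.

Let $T_n:=(B(L_n)-t_3)/(1+\rho)$. By \eqref{4.7}, we can make $W(B(L_n)-t_3,\cdot)-P$ as small on $J_n$ as we wish, by taking first $t_3$ and then $n$ large. By monotonicity in $t$, the same holds for $Z_0(t,\cdot)-P$ for all $t\le T_n$. Interpolation with the uniform $C^{2,\alpha}$ bounds makes it small in $C^2(J_n)$ too. Since $(Z_1)_t\ge0$, and $P''+f_0(P)$ is negative on $J_n$ uniformly in large $n$, we can fix $t_3$ so that $Z_1$ is also a super-solution on $(-\infty,T_n]\times J_n$.

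For $t\in[t_2,T_n]$, let $Z_2:=\min\{Z_1,1\}$ for $x\ge0$ and $Z_2:=1$ for $x\le0$. This is a super-solution with $Z_2\ge P_n$, and $Z_2=P_n$ for $x\ge L_n$. Hence $Z_2(T_n,\cdot)\le Z_2(t_2,\cdot-L_n)$. With $\tau_n':=T_n-t_2$, the function
\[
Z(t,x):=Z_2(t_2+t-m\tau_n',\,x-mL_n)\qquad\text{for }t\in[m\tau_n',(m+1)\tau_n'),\quad m=0,1,\dots,
\]
is therefore a super-solution. It shows that $c_+(P_n)\le L_n/\tau_n'\to(1+\rho)\bar c$. As $\rho>0$ was arbitrary, \eqref{4.1} follows and the proof is complete.

\section{Proof of Theorem \ref{T.1.2}(ii)}

Let $P$ be a plateau with period $L$, and let $c_+(P)<c<c'<c_-(P)$. Take $Z$ from Definition \ref{D.1.1} for the speed $c$, and $z$ for the speed $c'$. Pick $\eps\in(0,\min P)$ with $z\le P-\eps$, and let
\[
f(x,u):=\min\big\{f_1(u),\ f_0(u)+k(P(x)-u)_+\big\}.
\]
Then $f=f_0$ for $u\ge P(x)$, and if $k$ is large, $f=f_1$ for $u\le P(x)-\eps$. So $z$ is a sub-solution and $Z$ a super-solution of \eqref{1.1}.

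Suppose that $w$ is a transition front. By \eqref{2.1}, $w\to1$ locally uniformly as $t\to\infty$. Thus $w(t'+\cdot,\cdot)\ge z$ on the domain of $z$ for a large $t'$, and $x_t\ge c't-C$ for large $t$. For a large integer $n$ we also have $w(0,\cdot+nL)\le P\le Z(0,\cdot)$ on the domain of $Z$. Thus $w(\cdot,\cdot+nL)\le Z$, and $x_t\le ct+C$ for large $t$. This is a contradiction.

\section{Proof of Theorem \ref{T.1.3}}

If $Z$ is as in Definition \ref{D.1.1}(ii), then $\min\{Z,1\}$ extended by $1$ to $x<x_0$ is a super-solution on $\R$. So \eqref{2.1} gives the first of the bounds
\begin{equation}\label{6.1}
c_+(P)\ge c_0,\qquad c_-(a)\le2\sqrt\zeta\quad\text{if $\zeta>0$ and $f_1(u)\le\zeta u$ on $[0,a]$}.
\end{equation}
The second follows by comparison with $e^{-\sqrt\zeta(x-x_0-2\sqrt\zeta t)}$. The exact speeds for constant obstacles are as follows.

\begin{lemma}\label{L.6.1}
For $a\in(0,1)$ and $c\ge0$, let $V_j$ solve $V_j''+cV_j'+f_j(V_j)=0$ with $V_j(0)=a$ and $V_j'(0)=0$.

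(i) If $a>\tht_1$, then $c_-(a)$ is the supremum of $0$ and all $c$ for which $V_1$ decreases to $0$ on a bounded interval $[0,r]$.

(ii) If $f_0(a)<0$, then $c_+(a)$ is the infimum of all $c$ for which $V_0$ decreases from $1$ to $a$ on a bounded interval $[-r,0]$.

(iii) If $f_0(a)=0$ and $f_0$ is non-increasing near $1$, then $c_+(a)$ is the least speed of a traveling front for $f_0$ connecting $a$ and $1$.
\end{lemma}

\begin{proof}
(i) If $V_1$ decreases to $0$ on $[0,r]$, then $V_1'<0$ on $(0,r]$, so the same is true for a slightly smaller initial height $a'$. Extend that profile by $a'$ on the left and $0$ on the right. Moving with speed $c$, it is a sub-solution which shows $c_-(a)\ge c$.

Otherwise $V_1$ decreases to some $b\ge0$, either at its first positive critical point or at infinity. Then $f_1(b)\le0$, so $b\le\tht_1$. In the first case, continue $V_1$ by the constant $b$. Now $V_1(x-x_0-ct)$ is a super-solution on $\{x\ge x_0+ct\}$, and there it dominates any $z$ from Definition \ref{D.1.1}(i). So $c_-(a)\le c$.

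(ii) If $V_0$ decreases from $1$ on $[-r,0]$, extend it by $1$ and $a$. Then $V_0(x-ct)$ shows $c_+(a)\le c$.

Otherwise, as $x$ decreases, $V_0$ rises to some $b\le1$, either at a first critical point or at $-\infty$. Since $\frac12(V_0')^2+F_0(V_0)$ is non-increasing, $F_0(b)\ge F_0(a)$, so $b>\tht_0$. In the first case, continue $V_0$ by $b$. Any $Z$ from Definition \ref{D.1.1}(ii) dominates $V_0(x-x_0-ct)$ on $\{x_0\le x\le x_0+ct\}$, and \eqref{2.1} yields $c_+(a)\ge c$.

(iii) The spreading theorem \cite{AW} for $f_0$ on $[a,1]$, whose spreading speed is this least front speed, gives the lower bound as in \eqref{6.1}. The construction in Lemma \ref{L.3.3}, applied to the slowest front, gives the upper bound.
\end{proof}

\medskip
\noindent{\bf Parts (i) and (ii)}
\medskip

Let $P$ be a plateau. At its minimum we have $f_0(P)\le0$, so $\min P\le\tht_0$.

If $\min P\le\tht_*$, then $c_-(P)=0$. Indeed, $V_1$ with $a=\tht_*$ and $c=0$ cannot reach $0$, because $F_1(\tht_*)=0$ would force it to do so with zero slope. So the second half of the proof of Lemma \ref{L.6.1}(i) applies, with $x_0$ replaced by a larger point at which $P\le\tht_*$. (If $\tht_*=\tht_1$, then $V_1\equiv\tht_1$.) This proves \eqref{C} when $F_1(\tht_0)\le0$.

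If $\min P>\tht_*$, then $P\le\tht^*$ by Lemma \ref{L.2.1}. Hence $c_-(P)\le c_-(\tht^*)$ and $c_+(\tht_*)\le c_+(P)$, which gives the second claim in (i).

The first condition in \eqref{1.4} suffices by \eqref{6.1}. For the second, suppose that $V_1$ with $a=\tht^*$ decreases to $0$ on $[0,r]$. Where $V_1\le\tht_1$, the function $V_1'+cV_1$ is non-decreasing, and it is negative at $r$. So $-V_1'\ge cV_1$ there, and
\[
F_1(\tht^*)\ge c\int_0^r(V_1')^2dx\ge\tfrac12c^2\tht_1^2.
\]
Thus $c_-(\tht^*)\le\sqrt{2F_1(\tht^*)}/\tht_1\le c_0\le c_+(\tht_*)$.

In (ii), plateaus are concave and periodic, so they are exactly the constants in $(0,\tht_0]$. Also $c_-(a)=0$ for $a\le\tht_1$. This proves the first claim, and the second follows from Theorem \ref{T.1.2}.

\medskip
\noindent{\bf Part (iii)}
\medskip

As in \cite[Section 4]{Z}, the plateau will be a periodic steady state for $f_0$. The difference is that the reaction may now be large only above $\tht_0$.

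Take $f_0$ as in (H), non-increasing near $0$ and $1$, with $\tht_0=\frac12$. Require that $f_0(u)=u-\frac12$ just below $\frac12$ and $f_0(u)=(u-\frac12)^3$ just above it. Let
\[
h(u):=\max\big\{f_0(u),\ \tfrac18c_0^2(u-\tfrac14)_+(1-u)\big\},\qquad f_1(u):=h(u)+k\dist\big(u,\R\setminus(\tfrac12,\tfrac34)\big).
\]
Then $f_1\ge0$ and $\tht_1=\frac14$. For every $k\ge0$ we have $f_1(u)\le\frac18c_0^2u$ on $[0,\tht_0]$, so \eqref{6.1} gives $c_-(a)<c_+(a)$ for all constant plateaus.

For a small $s>0$, let $P$ solve $P''+f_0(P)=0$ with $P(0)=\frac12$ and $P'(0)=-s$. It is periodic, with values in $(\frac7{16},\frac34)$. Its period $L$ tends to $\infty$ as $s\to0$, and $P>\frac12$ on $(\pi,L)$. If $K_0$ is a Lipschitz constant for $f_0$, the super-solution $\min\{1,P+e^{-\sqrt{K_0}(x-2\sqrt{K_0}t)}\}$ from \cite{Z} shows that $c_+(P)\le2\sqrt{K_0}$. It therefore suffices to find $T$, independent of $s$, such that $c_-(P)\ge L/T$ when $k$ is large enough depending on $s$.

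Fix $a>\frac12$ with $a<P$ on $[\pi+1,L-1]$. We use two profiles $V_1$ from Lemma \ref{L.6.1}(i) which decrease to $0$, both extended by constants. The {\it slow} one has height $\frac38$ and a small positive speed. It exists because $F_1(\frac38)>0$, and it does not depend on $s$ or $k$.

The {\it fast} one has height $a$ and speed $L$, and reaches $0$ at some $r\le1$ if $k$ is large. To check this, note that $-e^{Lx}V_1'$ is non-decreasing, with derivative $e^{Lx}f_1(V_1)$. So $V_1>0$ on $[0,1]$ would imply $-V_1'\le2e^L$ on $[0,\frac12]$. Then $V_1\ge\frac12(a+\frac12)$ on an interval independent of $k$, and integrating $e^{Lx}f_1(V_1)$ over it contradicts this bound on $V_1'$ when $k$ is large.

Take $U$ from Lemma \ref{L.4.1}, with $Q=P$, $U_0(-2)\ge\frac38$, and $\eps<\frac1{16}$ so small that $a\le P-\eps$ on $[\pi+1,L-1]$. Consider a profile with height $b$, speed $c$, and length $r$, and suppose that $b\le P-\eps$ on $[x_1,x_2+r]$. Comparison with the moving profile on $x\ge x_1$ gives
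\begin{equation}\label{6.2}
U(t,x_1)\ge b\quad\Longrightarrow\quad U\big(t+\tfrac{x_2-x_1+r}c,\cdot\big)\ge b\ \text{ on }[x_1,x_2].
\end{equation}

Let $\gamma:=\frac13\min_{[3/8,3/4]}h$, $\rho:=\gamma^{-1/2}$, and $y:=\pi+1+\rho$, and take $s$ so small that $y+\rho\le L-2$. Suppose that $U(t,-2)\ge\frac38$. By \eqref{6.2} with the slow profile, $U(t',\cdot)\ge\frac38$ on $[y-\rho,y+\rho]$, where $t'-t$ is independent of $s$ and $k$. On this interval,
\[
\tfrac38+\gamma\big(\tau-t'-(x-y)^2\big)_+
\]
is a sub-solution not exceeding $a$ at times $\tau\in[t',t'+(a-\frac38)/\gamma]$. Hence $U(t'+\gamma^{-1},y)\ge a$. By \eqref{6.2} with the fast profile, $U(t'+\gamma^{-1}+1,L-2)\ge a$.

So $U(t+T,L-2)\ge\frac38$, with $T$ independent of $s$. By periodicity this can be iterated, and Lemma \ref{L.4.1} gives $c_-(P)\ge L/T$. This exceeds $2\sqrt{K_0}$ for small $s$, so \eqref{C} fails.

\end{document}
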